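\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\def\cc{\mathbb C}
\def\ee{\mathbb E}
\def\pp{\mathbb P}
\def\HH{\mathcal H}
\def\I{\mathcal I}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\ls{\mathsf l}
\def\rs{\mathsf r}
\def\pre{\noindent{\bf Proof: }}
\def\fin{\hfill$\Box$\medskip}

\title{Approximate irreducible decompositions and\\ Cheeger inequalities for quantum channels}
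\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.}
We show that the decomposition of a quantum channel into irreducible components is stable. The channel is only assumed to have a faithful invariant state, and the bounds depend neither on this state nor on the dimension, which may be infinite. First, the spectral gap $\lambda_2$ and the conductance $h$ of subspaces satisfy Cheeger's inequality $h^2/40\le\lambda_2\le 2h$, without unitality or detailed balance. Second, $k$ relaxation rates below $\lambda$ force an exact orthogonal decomposition of Baumgartner--Narnhofer type, with at least $k$ parameters, whose states are invariant up to an infidelity $C_k\lambda$. This is a noncommutative higher-order Cheeger inequality. When the slow rates are separated from the others, it identifies the metastable states with those of a sum of noiseless subsystems.

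\section{Introduction}

An open quantum system observed at discrete times evolves by a quantum channel $\Phi$. Its invariant states have a rigid structure, found by Baumgartner and Narnhofer \cite{BN} and extended to infinite dimension by Carbone and Pautrat \cite{CP}. The subspace that carries them splits into orthogonal minimal enclosures, that is, subspaces that the system cannot leave. Some of these are linked by partial isometries, and the invariant states are those of the form $\bigoplus_\beta \tau_\beta\otimes\rho_\beta$, with $\rho_\beta$ fixed and $\tau_\beta$ arbitrary.

This theorem describes an exact degeneracy of the eigenvalue $1$. Arbitrarily weak noise makes a channel irreducible, and leaves only a group of eigenvalues near $1$. For Markov chains the meaning of such eigenvalues is known. By Cheeger's inequality (\cite{LS}, \cite{SJ}), the gap is small if and only if some set is hard to leave. By a theorem of Lee, Oveis Gharan and Trevisan (\cite{LOT}, see also \cite{LRTV}), conjectured by Miclo \cite{Mi1}, $k$ slow modes always produce $k$ disjoint sets that are hard to leave. The constants do not depend on the size of the chain or on its invariant measure.

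For quantum channels, parts of this picture are available. Cheeger's inequality was proved for unital channels by Hastings \cite{Ha} and by Temme, Kastoryano, Ruskai, Wolf and Verstraete \cite{TKRWV}. Unitality means that the invariant state is the trace, which excludes thermal states at finite temperature. Davies generators can be compared with classical chains \cite{BGS}. The bottleneck theorems of \cite{GKZ} and \cite{RPBK} apply to more general invariant states, and show that a bottleneck forces slow mixing. For several slow modes, Macieszczak, Gu\c t\u a, Lesanovsky and Garrahan \cite{MGLG} showed that the metastable states have approximately the form $\bigoplus_\beta\tau_\beta\otimes\rho_\beta$ for small perturbations of a fixed reducible evolution, and conjectured that this holds generally. Kitaev \cite{Ki} obtained a dimension-free structure theorem for channels that are almost idempotent in diamond norm; see also \cite{LLR}.

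Here we treat all channels with a faithful invariant state $\sigma$, and start from spectral data alone. Theorem \ref{theo_cheeger} is Cheeger's inequality, with explicit constants and the optimal exponent. Theorem \ref{theo_main} says that, in the min-max formula for the $k$-th relaxation rate, arbitrary subspaces of operators may be replaced by subspaces having exactly the structure of \cite{BN} and \cite{CP}, at the cost of a factor $C_k$ depending only on $k$. To our knowledge the first result is new for general $\sigma$, and the second is new even for unital channels. The constant $C_k$ comes from a compactness argument and is not explicit.

Section \ref{sec_channels} introduces the relaxation rates of a channel. Section \ref{sec_conductance} defines the conductance and proves a co-area inequality. In section \ref{sec_cheeger} we deduce bounds on the mixing time and Cheeger's inequality. Section \ref{sec_blocks} constructs exact block structures from slowly relaxing operators. Section \ref{sec_decomposition} contains the decomposition theorem and its consequences, and section \ref{sec_examples} gives examples that test the sharpness of the results.

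\section{Quantum channels and relaxation rates}\label{sec_channels}

Let $\HH$ be a separable Hilbert space of dimension at least two. We write $\I_p(\HH)$ for the Schatten classes, $\|\cdot\|_p$ for their norms, and $\langle\xi,\eta\rangle=\tr(\xi^*\eta)$ on $\I_2(\HH)$. A state is a nonnegative operator of trace one. We fix a quantum channel
\[\Phi(\rho)=\sum_i V_i\rho V_i^*,\qquad \sum_iV_i^*V_i=\id,\]
with dual $\Phi^*(x)=\sum_iV_i^*xV_i$, and a faithful invariant state $\sigma$. Such a state always exists after restriction to the fast recurrent subspace (see \cite{CP}). We set $\theta_t(x)=\sigma^{it}x\sigma^{-it}$.

Since $\sum_i\|\sigma^{1/2}V_i^*v\|^2=\|\sigma^{1/2}v\|^2$ for $v\in\HH$, there are bounded operators $U_i$ with
\[V_i\,\sigma^{1/2}=\sigma^{1/2}\,U_i,\qquad \sum_iU_iU_i^*=\id.\]
The time reversal, or Petz dual, of $\Phi$ is the channel $\widehat\Phi(\rho)=\sum_iU_i^*\rho U_i$. It leaves $\sigma$ invariant, and
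\begin{equation}\label{eq_dual}
\Phi(\sigma^{1/2}x\sigma^{1/2})=\sigma^{1/2}\,\widehat\Phi^*(x)\,\sigma^{1/2}.
\end{equation}
We call $\Phi$ reversible if $\widehat\Phi=\Phi$. This is the KMS detailed balance condition.

We use the standard symmetric representation of $\Phi$ on $\I_2(\HH)$,
\[K(\sigma^{1/4}x\sigma^{1/4})=\sigma^{1/4}\,\Phi^*(x)\,\sigma^{1/4},\]
and the two quadratic forms
\[\E(\xi)=\re\langle\xi,\xi-K\xi\rangle,\qquad \G(\xi)=\frac12\sum_i\|V_i\xi-\xi U_i\|_2^2 .\]
They are related through the probability measure $\mu(dt)=2\,dt/\cosh(2\pi t)$. Formulas of the following type appear, for reversible semigroups, in \cite{VW} and \cite{CR}.

\begin{prop}\label{prop_poisson}
The map $K$ extends to a contraction of $\I_2(\HH)$, and
\begin{equation}\label{eq_poisson}
\E(\xi)=\frac12\int\big(\G(\theta_t\xi)+\G(\theta_t\xi^*)\big)\,\mu(dt).
\end{equation}
Consequently $\E(\xi^*)=\E(\xi)$ and, for real $s$,
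\begin{equation}\label{eq_harnack}
\E(\theta_s\xi)\le e^{2\pi|s|}\,\E(\xi).
\end{equation}
\end{prop}

\pre
The maps $\xi\mapsto(V_i\xi)_i$ and $\xi\mapsto(\xi U_i)_i$ are isometric. Hence $G\xi=\sum_iV_i^*\xi U_i$ defines a contraction, with $\G(\xi)=\re\langle\xi,\xi-G\xi\rangle$ and $G(x\sigma^{1/2})=\Phi^*(x)\sigma^{1/2}$.

Let $\xi,\eta$ have finitely many nonzero entries in an eigenbasis of $\sigma$, and put
\[K_z\xi=\sigma^z\,\Phi^*(\sigma^{-z}\xi\sigma^{z-1/2})\,\sigma^{1/2-z},\qquad 0\le\re z\le 1/2 .\]
The function $\langle\eta,K_z\xi\rangle$ is a finite sum of exponentials, bounded on this strip. On the boundary,
\[K_{it}\,\xi=\theta_t\big(G\,\theta_{-t}\xi\big),\qquad K_{1/2+it}\,\xi=\theta_t\big(G\,\theta_{-t}\xi^*\big)^* .\]
By the three lines theorem, $K_{1/4}$ extends to a contraction. It agrees with $K$ on every $\sigma^{1/4}x\sigma^{1/4}$, as one sees by truncating $x$ and using the normality of $\Phi^*$. The harmonic measure of the strip at the point $1/4$ is $\mu/2$ on each boundary line. Applied to $\re\langle\xi,\xi-K_z\xi\rangle$, this gives \eqref{eq_poisson}, which extends to all $\xi$ by continuity. Finally, \eqref{eq_harnack} follows from $\cosh(2\pi t)\le e^{2\pi|s|}\cosh(2\pi(t-s))$.
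\fin

By \eqref{eq_dual}, the operator associated with $\widehat\Phi$ is $K^*$. Both $K$ and $K^*$ fix $\sigma^{1/2}$.

For a finite dimensional subspace $E$ of $\I_2(\HH)$, let $\E[E]$ be the maximum of $\E$ on the unit sphere of $E$. We use the same notation for any nonnegative quadratic form. If $(\xi_j)$ is an orthonormal basis of $E$, then
\begin{equation}\label{eq_tracebound}
\E[E]\le\sum_j\E(\xi_j)\le\dim E\cdot\E[E].
\end{equation}

\begin{defi}
The relaxation rates of $\Phi$ are $\lambda_k=\inf\{\E[E]\,|\,\dim E=k\}$. We have $\lambda_1=0$, and $\lambda_2$ is called the spectral gap.
\end{defi}

Thus $\lambda_2$ is the infimum of $\E$ on unit vectors orthogonal to $\sigma^{1/2}$. If $\HH$ is finite dimensional and $\Phi$ is reversible, the numbers $1-\lambda_k$ are the eigenvalues of $\Phi$.

We extend $\E$ and $\|\cdot\|_2^2$ to rectangular matrices with entries in $\I_2(\HH)$ by summing over the entries, and write $|\xi|=(\xi^*\xi)^{1/2}$. The next property is standard for noncommutative Dirichlet forms (see \cite{Ci}).

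\begin{lemma}\label{lemma_modulus}
Every rectangular matrix $\xi$ satisfies $\E(|\xi|)+\E(|\xi^*|)\le2\,\E(\xi)$.
\end{lemma}

\pre
Applied entrywise, $K$ preserves nonnegative matrices, by density and the complete positivity of $\Phi^*$. For a self-adjoint matrix $\eta$ this gives
\[\E(\eta)-\E(|\eta|)=2\langle\eta_+,K\eta_-\rangle+2\langle\eta_-,K\eta_+\rangle\ge0.\]
Take $\eta=\left(\begin{smallmatrix}0&\xi\\ \xi^*&0\end{smallmatrix}\right)$.
\fin

The form $\G$ controls the motion of states. Let $F(\rho,\rho')=\|\rho^{1/2}\rho'^{1/2}\|_1$ be the fidelity.

\begin{lemma}\label{lemma_fidelity}
If $\|\xi\|_2=1$ and $\rho=\xi\xi^*$, then
\[F(\rho,\Phi(\rho))\ge1-\G(\xi),\qquad \|\Phi(\rho)-\rho\|_1\le\sqrt{8\,\G(\xi)}.\]
\end{lemma}

\pre
The rows $R=(V_i\xi)_i$ and $S=(\xi U_i)_i$ are unit vectors with $RR^*=\Phi(\rho)$, $SS^*=\rho$ and $\|R-S\|_2^2=2\G(\xi)$. Polar decomposition gives $F(\rho,\Phi(\rho))\ge\re\langle R,S\rangle$, and H\"older's inequality gives $\|RR^*-SS^*\|_1\le2\|R-S\|_2$.
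\fin

\section{Approximate enclosures and conductance}\label{sec_conductance}

In this section $\Psi$ is any channel that leaves $\sigma$ invariant. For an orthogonal projection $P$, with $P^\perp=\id-P$, let
\[\Gamma_\Psi(P)=P\,\Psi^*(P^\perp)\,P+P^\perp\,\Psi^*(P)\,P^\perp,\qquad q_\Psi(P)=\tfrac12\tr\big(\sigma\,\Gamma_\Psi(P)\big).\]
Suppose that the system is prepared in the state $\sigma$, and that $P$ is measured before and after one application of $\Psi$. Then $2q_\Psi(P)$ is the probability that the two outcomes differ.

Since $\Gamma_\Phi(P)=\sum_i[V_i,P]^*[V_i,P]$, and likewise for $\widehat\Phi$, we have
\begin{equation}\label{eq_qG}
q_\Phi(P)=\G(P\sigma^{1/2}),\qquad q_{\widehat\Phi}(P)=\G(\sigma^{1/2}P).
\end{equation}
Applying this to $\Psi$, with $\G(\xi)\le2\|\xi\|_2^2$ and $q_\Psi(P)=q_\Psi(P^\perp)$, gives
\begin{equation}\label{eq_qbound}
q_\Psi(P)\le2\,w(P),\qquad\mbox{where}\quad w(P)=\min\big(\tr(\sigma P),\tr(\sigma P^\perp)\big).
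\end{equation}

\begin{defi}
The flow of $P$ is $Q(P)=\E(P\sigma^{1/2})$. The conductance and the forward conductance of $\Phi$ are
\[h=\inf_{P\neq0,\id}\frac{Q(P)}{w(P)},\qquad \kappa=\inf_{P\ne0,\id}\frac{q_\Phi(P)}{w(P)}.\]
\end{defi}

By \eqref{eq_poisson} and \eqref{eq_qG}, the flow is an average of the probabilities just described:
\begin{equation}\label{eq_flow}
Q(P)=\int q_{\Phi_t}(P)\,\mu(dt),\qquad \Phi_t=\theta_{-t}\circ\tfrac12(\Phi+\widehat\Phi)\circ\theta_t .
\end{equation}

\begin{remark}
If $Q(P)=0$ or $q_\Phi(P)=0$, then $P$ commutes with every $V_i$, so its range is an enclosure. We have $Q=q_\Phi$, and so $h=\kappa$, whenever $\Phi$ commutes with the maps $\theta_t$, because then $K=G$. This covers Markov chains and Davies semigroups. It also covers unital channels with $\sigma$ proportional to $\id$, for which $h$ is the constant used in \cite{Ha} and \cite{TKRWV}.
\end{remark}

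The classical proof of Cheeger's inequality cuts a function along its level sets. We will cut along the Neyman--Pearson tests against $\sigma$.

Let $\mathcal X$ be the set of self-adjoint operators $X$ with $\tr X=0$ and $-M\sigma\le X\le M\sigma$ for some $M$. For $X\in\mathcal X$ and real $s$, let $P_s$ be the support projection of $(X-s\sigma)_+$, and
\[f_X(s)=\tr(X-s\sigma)_+=\max_{0\le y\le\id}\tr\big((X-s\sigma)\,y\big).\]
This function is convex, equal to $-s$ for $s\le-M$ and to $0$ for $s\ge M$. So there is a centred random variable $Z$, with values in $[-M,M]$, such that $f_X(s)=\ee(Z-s)_+$. The number $-\tr(\sigma P_s)$ is a subgradient of $f_X$ at $s$, and therefore $\tr(\sigma P_s)=\pp(Z>s)$ for almost every $s$.

Fix a median $m$ of $Z$, and define
\begin{align*}
v(X)&=\ee Z^2=2\int\big(f_X(s)-\max(-s,0)\big)\,ds,\\
N(X)&=\ee(Z-m)^2=\int2|s-m|\,w(P_s)\,ds,\\
J_\Psi(X)&=\int2|s-m|\,q_\Psi(P_s)\,ds,\\
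D_\Psi(X)&=\int\tr\big(P_s\,(X-\Psi(X))\big)\,ds.
\end{align*}
All the integrands vanish for $|s|>M$. As $\|X\|_1=2f_X(0)=\ee|Z|$, we have
\begin{equation}\label{eq_vN}
\|X\|_1^2\le v(X)\le N(X).
\end{equation}

\begin{remark}
The function $f_X$ underlies the integral representations of quantum divergences in \cite{Fr} and \cite{HT}. The use of its second differences below is adapted from the method of Lov\'asz and Simonovits \cite{LoSi}.
\end{remark}

The main result of this section is the following co-area inequality.

\begin{prop}\label{prop_coarea}
For $X\in\mathcal X$ one has $D_\Psi(X)\ge0$ and
\[J_\Psi(X)^2\le6\,N(X)\,D_\Psi(X).\]
\end{prop}

\pre
Fix $s$, and write $A=X-s\sigma$, $P=P_s$, $y_+=P\Psi^*(P^\perp)P$ and $y_-=P^\perp\Psi^*(P)P^\perp$. Since $X-\Psi(X)=A-\Psi(A)$,
\begin{equation}\label{eq_dissipation}
\tr\big(P(X-\Psi(X))\big)=\tr\big(A_+\Psi^*(P^\perp)\big)+\tr\big(A_-\Psi^*(P)\big)=\tr\big(|A|(y_++y_-)\big).
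\end{equation}
In particular $D_\Psi(X)\ge0$. The operators $P-y_+$ and $P+y_-$ lie between $0$ and $\id$. Using them as test operators, we get for $\delta\ge0$
\begin{align*}
f_X(s+\delta)&\ge f_X(s)-\delta\tr(\sigma P)-\tr(|A|y_+)+\delta\tr(\sigma y_+),\\
f_X(s-\delta)&\ge f_X(s)+\delta\tr(\sigma P)-\tr(|A|y_-)+\delta\tr(\sigma y_-).
\end{align*}
Now $f_X(s+\delta)+f_X(s-\delta)-2f_X(s)=\ee(\delta-|Z-s|)_+$. Adding the two inequalities and using \eqref{eq_dissipation} therefore gives
\[2\delta\,q_\Psi(P_s)\le\tr\big(P_s(X-\Psi(X))\big)+\ee(\delta-|Z-s|)_+ .\]

Take $\delta=\eps|s-m|$ with $0\le\eps\le1/2$, and integrate in $s$. The graph of $s\mapsto(\eps|s-m|-|Z-s|)_+$ is a triangle of height $\eps|Z-m|$ and base $2\eps|Z-m|/(1-\eps^2)$. Hence
\[\eps J_\Psi(X)\le D_\Psi(X)+\tfrac43\,\eps^2N(X).\]
By \eqref{eq_qbound}, $J_\Psi(X)\le2N(X)$. We may thus assume $N(X)>0$ and choose $\eps=J_\Psi(X)/(4N(X))$, which gives the claim.
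\fin

\section{Conductance, mixing time and spectral gap}\label{sec_cheeger}

To avoid questions of periodicity, we apply the channel at the times of a Poisson process. The evolution up to time $\tau$ is then $e^{\tau(\Psi-\id)}$.

\begin{lemma}\label{lemma_decay}
Let $\Psi$ be a channel leaving $\sigma$ invariant, and let $\gamma\ge0$ satisfy $D_\Psi(X)\ge\gamma\,v(X)$ for all $X\in\mathcal X$. Then
\[\|e^{\tau(\Psi-\id)}X\|_1\le e^{-\gamma\tau}\,v(X)^{1/2}\qquad\mbox{for } X\in\mathcal X .\]
If $\Psi$ is reversible, its spectral gap is at least $\gamma$.
\end{lemma}

\pre
For $\eps>0$, the resolvent $R_\eps=(\id+\eps(\id-\Psi))^{-1}$ is a convex combination of the powers of $\Psi$, so it preserves $\mathcal X$. Let $X'=R_\eps X$, with projections $P_s'$. From $X=X'+\eps(X'-\Psi(X'))$ we get
\[f_X(s)\ge\tr\big(P_s'(X-s\sigma)\big)=f_{X'}(s)+\eps\tr\big(P_s'(X'-\Psi(X'))\big).\]
Integration gives $v(X)\ge v(X')+2\eps D_\Psi(X')\ge(1+2\eps\gamma)\,v(X')$. By \eqref{eq_vN},
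\[\|R_{\tau/n}^nX\|_1^2\le(1+2\gamma\tau/n)^{-n}\,v(X),\]
and the first claim follows as $n\to\infty$.

Suppose $\Psi$ is reversible, and let $K_\Psi$ be the associated self-adjoint contraction. For $x$ bounded and self-adjoint with $\tr(\sigma x)=0$, put $\xi=\sigma^{1/4}x\sigma^{1/4}$ and $X=\sigma^{1/2}x\sigma^{1/2}\in\mathcal X$. Then
\[\langle\xi,e^{\tau(K_\Psi-\id)}\xi\rangle=\tr\big(x\,e^{\tau(\Psi-\id)}X\big)=O(e^{-\gamma\tau}).\]
So the spectral measure of $\id-K_\Psi$ in $\xi$ is carried by $[\gamma,\infty)$. These vectors $\xi$ span a dense subspace of the orthogonal complement of $\sigma^{1/2}$.
\fin

Let $\tau_{\rm mix}$ be the infimum of the times $\tau$ at which $\|e^{\tau(\Phi-\id)}\rho-\sigma\|_1\le1/2$ for every state $\rho$.

\begin{theo}\label{theo_mixing}
Every state $\rho$ with $\rho\le M\sigma$ satisfies
\[\|e^{\tau(\Phi-\id)}\rho-\sigma\|_1\le\sqrt M\,e^{-\kappa^2\tau/6}.\]
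If $\HH$ is finite dimensional, then
\[\frac1{\sqrt{32\,\kappa}}\le\tau_{\rm mix}\le\frac3{\kappa^2}\,\log\big(4\|\sigma^{-1}\|\big).\]
\end{theo}

\pre
By definition $J_\Phi\ge\kappa N$, so Proposition \ref{prop_coarea} gives $D_\Phi\ge\kappa^2v/6$. For $X=\rho-\sigma$, the centred variable $Z$ lies in $[-1,M-1]$, so that $v(X)\le M$. Lemma \ref{lemma_decay} gives the first claim, and with it the upper bound on $\tau_{\rm mix}$.

The lower bound is the usual bottleneck argument (compare \cite{GKZ}, \cite{RPBK}). Let $0<p=\tr(\sigma P)\le1/2$ and $\rho=P\sigma P/p$. Then $\|\rho-\sigma\|_1\ge2(1-p)\ge1$. By Lemma \ref{lemma_fidelity} and \eqref{eq_qG},
\[\|e^{\tau(\Phi-\id)}\rho-\rho\|_1\le\tau\|\Phi(\rho)-\rho\|_1\le\tau\sqrt{8\,q_\Phi(P)/p}.\]
The left-hand side is at least $1/2$ when $\tau>\tau_{\rm mix}$.
\fin

We come to the first of our two main results.

\begin{theo}\label{theo_cheeger}
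Every quantum channel with a faithful invariant state satisfies
\[\frac{h^2}{40}\le\lambda_2\le2h.\]
\end{theo}

\pre
Let $p=\tr(\sigma P)\in(0,1)$. The vector $\xi=(P-p)\sigma^{1/2}$ is orthogonal to $\sigma^{1/2}$, with $\|\xi\|_2^2=p(1-p)\ge w(P)/2$ and $\E(\xi)=Q(P)$. This proves the upper bound.

For the lower bound we average the channels $\Phi_t$ of \eqref{eq_flow} against a density that decays faster than that of $\mu$. Put
\[g(t)=\frac{3\pi}2\,e^{-3\pi|t|},\qquad\Psi=\int\Phi_t\,g(t)\,dt .\]
The channel $\Psi$ leaves $\sigma$ invariant. It is reversible, because its contraction $K_\Psi=\int\theta_{-t}\,\frac12(K+K^*)\,\theta_t\,g(t)\,dt$ is self-adjoint. By \eqref{eq_harnack}, its quadratic form satisfies
\[\int\E(\theta_t\xi)\,g(t)\,dt\le\E(\xi)\int e^{2\pi|t|}g(t)\,dt=3\,\E(\xi).\]
So the gap of $\Psi$ is at most $3\lambda_2$.

Let $X\in\mathcal X$. The projections $P_s$ do not depend on the channel. Hence \eqref{eq_flow} and Proposition \ref{prop_coarea} give
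\[h\,N(X)\le\int J_{\Phi_t}(X)\,\mu(dt)\le\sqrt{6N(X)}\int D_{\Phi_t}(X)^{1/2}\,\mu(dt).\]
The density of $\mu$ is at most $4e^{-2\pi|t|}$, and $D_\Psi=\int D_{\Phi_t}\,g(t)\,dt$. By the Cauchy--Schwarz inequality,
\[h^2N(X)\le6\,D_\Psi(X)\int\frac{16\,e^{-4\pi|t|}}{g(t)}\,dt=\frac{128}{\pi^2}\,D_\Psi(X)\le13\,D_\Psi(X).\]
By \eqref{eq_vN} and Lemma \ref{lemma_decay}, the gap of $\Psi$ is at least $h^2/13$. Thus $\lambda_2\ge h^2/39$.
\fin

\section{Block spaces and slow sequences}\label{sec_blocks}

We turn to the higher rates $\lambda_k$. The following objects will replace the families of disjointly supported functions of the classical theory.

\begin{defi}
A block space is a subspace of $\I_2(\HH)$ of the form
\[\W=0\oplus\bigoplus_{\beta}M_{d_\beta}(\cc)\otimes\rho_\beta^{1/2},\qquad\mbox{where}\quad\HH=\mathcal D\oplus\bigoplus_\beta\cc^{d_\beta}\otimes\K_\beta\]
is a finite orthogonal decomposition and $\rho_\beta$ is a state on $\K_\beta$. Its dimension is $\sum_\beta d_\beta^2$. The states of $\W$ are the operators $\xi\xi^*$ with $\xi\in\W$ and $\|\xi\|_2=1$, that is, the states of the form $0\oplus\bigoplus_\beta\tau_\beta\otimes\rho_\beta$.
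\end{defi}

In these terms, the theorem of \cite{BN} and \cite{CP} says that the invariant states of a channel are the states of a block space, if one allows countably many blocks and infinite $d_\beta$.

The construction in this section uses very little about $\Phi$. We call a nonnegative quadratic form $\E$ on $\I_2(\HH)$ \emph{admissible} if $\E(\xi^*)=\E(\xi)$ and the inequality of Lemma \ref{lemma_modulus} holds. We allow unbounded forms, with the value $+\infty$ outside their domain.

\begin{prop}\label{prop_blocks}
For every $k\ge1$ there is a constant $c_k\ge1$ with the following property. Let $\HH$ be separable, $\E$ an admissible form and $\lambda>0$. If some subspace $E$ of dimension $k$ satisfies $\E[E]\le\lambda$, then there is a block space $\W$ with
\[k\le\dim\W\le k^2,\qquad\E[\W]\le c_k\lambda.\]
\end{prop}

The proof occupies the rest of the section. Fix $k$ and suppose that no constant works. After rescaling the forms, we obtain for each $n$ a space $\HH_n\subset\ell^2$, an admissible form $\E_n$ on $\I_2(\HH_n)$ and a subspace $E_n$ of dimension $k$ with $\E_n[E_n]\le1/n$, such that
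\begin{equation}\label{eq_absurd}
\E_n[\W]>1\quad\mbox{for every block space $\W$ with }k\le\dim\W\le k^2.
\end{equation}
We will find an exact block structure in the limit and lift it back. The forms $\E_n$ are not uniformly bounded, so a correction that is small in norm may have large energy. The lifting must therefore produce the algebraic relations exactly, using only linear combinations and moduli.

Let $\U$ be a free ultrafilter on $\mathbb N$. We use the following theorem of Raynaud \cite[Theorems 3.6 and 5.1]{Ra}.

\begin{theo}
There is a von Neumann algebra $\M$ such that, for $1\le p<\infty$, the Banach space ultrapower $\I_p(\ell^2)_\U$ is isometrically identified with the Haagerup space $L^p(\M)$. The identifications respect adjoints, positivity, and the products $L^p\times L^q\to L^r$ for $1/r=1/p+1/q\le1$.
\end{theo}

A rectangular matrix $\xi$ over $L^2(\M)$ has a polar decomposition $\xi=u|\xi|$, where $u$ is a partial isometry with entries in $\M$. We write $\ls(\xi)=uu^*$ and $\rs(\xi)=u^*u$ for its left and right supports, and use the same notation over $\I_2$. Two nonnegative elements of $L^2(\M)$ have a nonnegative scalar product, which vanishes only if their supports are orthogonal.

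If a bounded sequence of matrices $(\xi_n)$ represents $\xi$, then $(|\xi_n|)$ represents $|\xi|$. Indeed, its class has square $\xi^*\xi$, and it is nonnegative because it equals $z^*z$, where $z$ is the class of $(|\xi_n|^{1/2})$ over $L^4(\M)$. In particular the inequality of Araki and Yamagami \cite{AY},
\begin{equation}\label{eq_AY}
\big\|\,|\xi|-|\eta|\,\big\|_2\le\sqrt2\,\|\xi-\eta\|_2,
\end{equation}
passes from $\I_2$ to $L^2(\M)$.

\begin{defi}
A bounded sequence $(\xi_n)$ of matrices of a fixed size, with entries in $\I_2(\HH_n)$, is slow if $\lim_\U\E_n(\xi_n)=0$. We denote by $\F\subset L^2(\M)$ the set of classes of slow sequences of size $1\times1$.
\end{defi}

Slowness is preserved by linear combinations, adjoints and moduli, and hence by positive and negative parts of self-adjoint sequences. Orthonormal bases of the spaces $E_n$ show that $\dim\F\ge k$. The next lemma provides a product with exact control of the supports.

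\begin{lemma}\label{lemma_product}
Let $(\alpha_n)$ and $(\eta_n)$ be slow sequences such that the products $\alpha_n\eta_n$ are defined. Let $\alpha=u|\alpha|$ and $\eta$ be their classes. Then $u\eta$ has a slow representative $(\zeta_n)$ such that, for every $n$,
\begin{equation}\label{eq_supports}
\ls(\zeta_n)\le\ls(\alpha_n),\qquad\rs(\zeta_n)\le\rs(\eta_n).
\end{equation}
\end{lemma}

\pre
The classes of slow sequences that satisfy \eqref{eq_supports} form a vector space $\mathcal S$. It is closed. To see this, let $(\xi_n)$ represent a point of its closure, and let $\delta_n$ be the infimum of $\|\xi_n-\zeta\|_2+\E_n(\zeta)$ over the matrices $\zeta$ that satisfy the $n$-th support condition. Then $(\delta_n)$ is bounded and $\lim_\U\delta_n=0$. Minimizers up to $1/n$ form a slow sequence with the same class as $(\xi_n)$.

For $t>0$, consider the modulus of a block row,
\[\big|\begin{pmatrix}t\alpha^*&\eta\end{pmatrix}\big|=\begin{pmatrix}a_t&z_t\\ z_t^*&b_t\end{pmatrix}.\]
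Its support is at most $\ls(\alpha)\oplus\rs(\eta)$, so $\ls(z_t)\le\ls(\alpha)$ and $\rs(z_t)\le\rs(\eta)$. The same construction, applied to $\alpha_n$ and $\eta_n$, gives a slow representative of $z_t$ that satisfies \eqref{eq_supports}. Thus $z_t\in\mathcal S$.

Comparing with the row $(t\alpha^*\ \ 0)$ in \eqref{eq_AY}, we see that $a_t-t|\alpha^*|$, $z_t$ and $b_t$ are bounded in $L^2$, uniformly in $t$. Squaring the modulus gives
\[a_tz_t+z_tb_t=t\,\alpha\eta=t\,|\alpha^*|\,u\eta .\]
Hence $\||\alpha^*|(z_t-u\eta)\|_1=O(1/t)$. Let $z$ be a weak cluster point of $z_t$ as $t\to\infty$. Then $|\alpha^*|(z-u\eta)=0$ and $\ls(z-u\eta)\le\ls(\alpha)$, so $z=u\eta$. A closed subspace is weakly closed, and therefore $u\eta\in\mathcal S$.
\fin

We first describe $\F$. The argument parallels the decomposition into minimal enclosures in \cite{BN} and \cite{CP}.

\begin{lemma}\label{lemma_limit}
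There are nonnegative unit vectors $a_1,\ldots,a_m$ in $\F$, with $m\le k$ and mutually orthogonal supports $p_1,\ldots,p_m$, and a partition of $\{1,\ldots,m\}$ into classes of sizes $d_\beta$, such that:
\begin{enumerate}
\item $\sum_\beta d_\beta^2\ge k$;
\item for $i,j$ in the same class, there is $\xi_{ij}\in\F$ with $|\xi_{ij}^*|=a_i$ and $|\xi_{ij}|=a_j$.
\end{enumerate}
\end{lemma}

\pre
If $\F$ contains $k$ nonnegative unit vectors with orthogonal supports, we take them, with the partition into singletons. Otherwise, we take such a family of the largest possible size $m<k$.

By Lemma \ref{lemma_product} we have $p_i\F\subset\F$, and by taking adjoints $\F p_i\subset\F$. For $\eta\in\F$, the vector $\eta'=(1-\sum_ip_i)\eta$ vanishes, since otherwise a multiple of $|\eta'^*|$ could be added to the family. Hence $\F=\bigoplus_{i,j}p_i\F p_j$.

Let $\eta\in p_i\F p_i$ be self-adjoint and orthogonal to $a_i$. If $\eta\ne0$, then both $\eta_+$ and $\eta_-$ are nonzero, because $a_i$ has support $p_i$. After normalization they could replace $a_i$, against the maximality of $m$. So $p_i\F p_i=\cc\,a_i$.

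It follows that a unit vector $\xi=u|\xi|$ of $p_i\F p_j$ satisfies $|\xi|=a_j$ and $|\xi^*|=a_i$, so that $u^*u=p_j$ and $uu^*=p_i$. By Lemma \ref{lemma_product}, left multiplication by $u$ is then a bijection from $p_j\F p_l$ to $p_i\F p_l$ for every $l$, with inverse given by $u^*$. Consequently each nonzero $p_i\F p_j$ has dimension one, and the condition $p_i\F p_j\ne\{0\}$ defines an equivalence relation. Its classes satisfy $\sum_\beta d_\beta^2=\dim\F\ge k$.
\fin

The next two lemmas lift this structure. Their pattern is that of the lifting of cones over finite dimensional C*-algebras (see \cite{Lo}), with Lemma \ref{lemma_product} in place of multiplication.

\begin{lemma}\label{lemma_orthogonal}
The vectors $a_i$ have nonnegative slow representatives $(a_{i,n})_n$ whose supports $P_{1,n},\ldots,P_{m,n}$ are mutually orthogonal for every $n$.
\end{lemma}

\pre
Suppose that $(b_n)$ is a nonnegative slow representative of $a_j+\cdots+a_m$. For $j=1$ one is obtained by taking the modulus of any slow representative. Apply Lemma \ref{lemma_product} with $\alpha_n=b_n$ and $\eta=a_j$, take adjoints, and apply it once more. After taking real parts, we get a self-adjoint slow representative $(x_n)$ of $a_j$, with $x_n$ supported in the support of $b_n$.

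The sequence $y_n=2x_n-b_n$ represents $a_j-(a_{j+1}+\cdots+a_m)$. The operators $(y_n)_+$ and $(y_n)_-$ have orthogonal supports, contained in that of $b_n$. They form slow representatives of $a_j$ and of $a_{j+1}+\cdots+a_m$. Put $a_{j,n}=(y_n)_+$, and continue with $(y_n)_-$ in place of $b_n$.
\fin

\begin{lemma}\label{lemma_columns}
Let $\{1,\ldots,d\}$ be, after relabelling, one of the classes of Lemma \ref{lemma_limit}. For each $j\le d$ there is a slow sequence of columns $\alpha_n$, with entries $\alpha_{1,n},\ldots,\alpha_{j,n}$, such that:
\begin{enumerate}
\item $\ls(\alpha_{i,n})\le P_{i,n}$ for all $i$ and $n$;
\item all entries of $\alpha_n$ have the same modulus $b_n$, and $(b_n)$ represents $a_j$.
\end{enumerate}
\end{lemma}

\pre
For $j=1$ take $\alpha_n=a_{1,n}$. Suppose that $(\alpha_n)$ has been found for some $j<d$. Its class $\alpha=u|\alpha|$ satisfies $|\alpha|=\sqrt j\,a_j$, so $u^*u=p_j$.

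Let $\eta=\xi_{j,j+1}$. Lemma \ref{lemma_product}, applied to $(a_{j+1,n})$ and $\eta^*$, shows that $\eta$ has a slow representative with right supports at most $P_{j+1,n}$. A second application gives a slow sequence of columns $(\zeta_n)$, representing $u\eta$, with
\[\ls(\zeta_n)\le\ls(\alpha_n),\qquad\rs(\zeta_n)\le P_{j+1,n}.\]
The sequence $(|\zeta_n|)$ represents $|u\eta|=|\eta|=a_{j+1}$.

Write the polar decompositions $\alpha_{i,n}=v_{i,n}b_n$. The closure of the range of $\alpha_n$ consists of the vectors $(v_{1,n}x,\ldots,v_{j,n}x)$ with $x$ in the support of $b_n$. So the entries of $\zeta_n$ are of the form $v_{i,n}y_n$, for a single operator $y_n$ with range in the support of $b_n$. Their left supports are thus at most $P_{i,n}$, and they all have the modulus $|y_n|=|\zeta_n|/\sqrt j$. The column obtained by appending the entry $|\zeta_n|$ to $\sqrt j\,\zeta_n$ has the required properties for $j+1$.
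\fin

\noindent{\bf Proof of Proposition \ref{prop_blocks}: }
Fix a class, take $j=d$ in Lemma \ref{lemma_columns}, and write $\alpha_{i,n}=v_{i,n}b_n$ as above. Let $\K_n$ be the support of $b_n$. Since the $P_{i,n}$ are orthogonal, the map $e_i\otimes x\mapsto v_{i,n}x$ is an isometry from $\cc^d\otimes\K_n$ into $\HH_n$. It identifies $e_{il}\otimes b_n$ with $v_{i,n}b_nv_{l,n}^*$, where the $e_{il}$ are the matrix units. These operators are the entries of $\sqrt d\,|\alpha_n^*|$. They therefore form slow sequences, and their norms tend to $1$ along $\U$.

Different classes give orthogonal subspaces of $\HH_n$. So, for $\U$-almost every $n$, these operators form an orthogonal basis of a block space $\W_n$, of dimension $\sum_\beta d_\beta^2\in[k,k^2]$. By \eqref{eq_tracebound}, $\lim_\U\E_n[\W_n]=0$. This contradicts \eqref{eq_absurd}.
\fin

\section{Approximate decompositions and metastable states}\label{sec_decomposition}

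We return to channels, and state our second main result.

\begin{theo}\label{theo_main}
For every $k\ge1$ there is a constant $C_k\ge1$, depending only on $k$, with the following property. Let $\Phi$ be a quantum channel on a separable Hilbert space, with a faithful invariant state, and let $\lambda>\lambda_k$. Then there are an orthogonal decomposition
\[\HH=\mathcal D\oplus\bigoplus_\beta\cc^{d_\beta}\otimes\K_\beta,\qquad k\le\sum_\beta d_\beta^2\le k^2,\]
and states $\rho_\beta$ on $\K_\beta$, such that:
\begin{enumerate}
\item the associated block space satisfies $\E[\W]\le C_k\lambda$;
\item every state $\rho=0\oplus\bigoplus_\beta\tau_\beta\otimes\rho_\beta$ satisfies $F(\rho,\Phi(\rho))\ge1-C_k\lambda$.
\end{enumerate}
Conversely, every block space of dimension at least $k$ satisfies $\E[\W]\ge\lambda_k$.
\end{theo}

\pre
Proposition \ref{prop_blocks} gives a block space $\W_0$ of the right dimension, with $\E[\W_0]\le c_k\lambda$. Each $\theta_t\W_0$ is again a block space. By \eqref{eq_poisson} and \eqref{eq_tracebound},
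\[\int\G[\theta_t\W_0]\,\mu(dt)\le2k^2c_k\lambda .\]
Since $\mu([-1,1])>1/2$, there is $t\in[-1,1]$ with $\G[\theta_t\W_0]\le4k^2c_k\lambda$. Take $\W=\theta_t\W_0$ and $C_k=c_k\max(4k^2,e^{2\pi})$. Point 1 follows from \eqref{eq_harnack}, and point 2 from Lemma \ref{lemma_fidelity}. The converse is the definition of $\lambda_k$.
\fin

\begin{remark}\label{remark_subspaces}
If $k>(m-1)^2$, then $\sum_\beta d_\beta\ge m$. The subspaces $e_i\otimes\K_\beta$ then provide $m$ mutually orthogonal approximate enclosures. Each carries a state that leaves it in one step with probability at most $1-F^2\le2C_k\lambda$. Example \ref{example_subsystem} shows that the threshold $(m-1)^2$ is optimal.
\end{remark}

\begin{remark}
Point 1 is the noncommutative form of the theorem of \cite{LOT} on disjointly supported functions. There the constant is polynomial in $k$; we do not know whether this is true of $C_k$. Point 1 also holds for reversible semigroups $(\Phi^{(\tau)})_{\tau\ge0}$ with unbounded generators. Indeed their Dirichlet form is the limit, as $\tau\to0$, of the forms of $\Phi^{(\tau)}$ divided by $\tau$, and so it is admissible.
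\end{remark}

In finite dimension, the invariant state can be removed from the statement.

\begin{coro}
Let $\Phi$ be any channel on a finite dimensional space, and let $z_1,\ldots,z_k$ be eigenvalues of $\Phi$, counted with algebraic multiplicity. There is a block space of dimension at least $k$ all of whose states satisfy
\[1-F(\rho,\Phi(\rho))\le C_k\sum_{j=1}^k(1-\re z_j).\]
\end{coro}

\pre
If $\Phi$ has a faithful invariant state, then $K$ has the same eigenvalues as $\Phi$. Triangularization gives orthonormal vectors $\xi_j$ with $\langle\xi_j,K\xi_j\rangle=z_j$, so $\lambda_k\le\sum_j(1-\re z_j)$ by \eqref{eq_tracebound}. In general, apply this bound and Theorem \ref{theo_main} to $(1-\eps)\Phi+\eps\tr(\cdot)\,\id/\dim\HH$, with $\lambda=\lambda_k+\eps$, and let $\eps\to0$. The eigenvalues are continuous in $\eps$, and the decompositions and states $\rho_\beta$ range over a compact set.
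\fin

Theorem \ref{theo_main} assumes nothing about $\lambda_{k+1}$. When this rate is much larger than $\lambda_k$, the block space accounts for all the slow modes. For reversible channels and initial states dominated by a multiple of $\sigma$, we obtain the description of metastable states conjectured in \cite{MGLG}.

\begin{coro}\label{coro_metastable}
In Theorem \ref{theo_main}, assume that $\eps=(C_k\lambda/\lambda_{k+1})^{1/2}<1$. Let $\Pi$ be the orthogonal projection onto $\W$, and $\Pi_k$ the spectral projection of $\id-\frac12(K+K^*)$ for its $k$ lowest eigenvalues. Then
\[\sum_\beta d_\beta^2=k,\qquad\|\Pi-\Pi_k\|\le\eps .\]
If moreover $\Phi$ is reversible and $\rho\le M\sigma$ is a state, then for every $\tau\ge0$ there is a state $\rho'$ of $\W$ with
\[\|e^{\tau(\Phi-\id)}\rho-\rho'\|_1\le2\sqrt M\,\big(3\sqrt\eps+e^{-\tau\lambda_{k+1}}\big).\]
\end{coro}

\pre
As $\lambda_k<\lambda_{k+1}$, the spectrum below $\lambda_{k+1}$ consists of exactly $k$ eigenvalues. A unit vector $\xi\in\W$ satisfies $\lambda_{k+1}\|\xi-\Pi_k\xi\|_2^2\le\E(\xi)$, so $\|(\id-\Pi_k)\Pi\|\le\eps<1$. Hence $\dim\W=k$. For two projections of the same finite rank, $\|\Pi-\Pi_k\|=\|(\id-\Pi_k)\Pi\|$.

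Write $\rho=\sigma^{1/2}x\sigma^{1/2}$ with $0\le x\le M$. By \eqref{eq_dual} and reversibility, $e^{\tau(\Phi-\id)}\rho=\sigma^{1/4}\xi\sigma^{1/4}$, where $\xi=e^{\tau(K-\id)}(\sigma^{1/4}x\sigma^{1/4})\ge0$. We have $\|\xi\|_2^2\le\tr(\rho x)\le M$, and
\[\|\xi-\Pi\xi\|_2\le\sqrt M\,(\eps+e^{-\tau\lambda_{k+1}}).\]
The projection $\Pi$ preserves positivity, as it acts on each block by a partial trace against $\rho_\beta^{1/2}$. Put $\omega=\Pi\sigma^{1/2}$ and $Y=\omega^{1/2}(\Pi\xi)\,\omega^{1/2}$. Then $Y$ is a nonnegative multiple of a state $\rho'$ of $\W$. The inequality $\|a^{1/2}-b^{1/2}\|_4^2\le\|a-b\|_2$ for $a,b\ge0$ (see \cite{An}) gives $\|\sigma^{1/4}-\omega^{1/2}\|_4\le\sqrt\eps$. By H\"older's inequality,
\[\|\sigma^{1/4}\xi\sigma^{1/4}-Y\|_1\le\|\xi-\Pi\xi\|_2+2\sqrt{\eps M}.\]
Since $\|Y-\rho'\|_1=|\tr Y-1|$, replacing $Y$ by $\rho'$ at most doubles this bound.
\fin

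\begin{remark}
The constants of \cite{Ki} are independent of $k$, unlike ours, but the hypothesis there is on the diamond norm. It does not follow from a separation of rates. For instance, a random walk on $\mathbb N$ with a drift towards the origin has a spectral gap, and none of its large powers is close to an idempotent.
\end{remark}

For unital channels, the states $\rho_\beta$ can be made proportional to projections, which turns the block space into an algebra. We have not proved the corresponding statement for general $\sigma$, beyond the two-subspace case of Theorem \ref{theo_cheeger}.

\begin{coro}
Let $\Phi$ be a unital channel on a finite dimensional space, with $\sigma$ proportional to $\id$. Let $h_k$ be the infimum of $\E[\mathcal A]$ over the $*$-algebras $\mathcal A$ of operators on $\HH$, not necessarily containing $\id$, with $\dim\mathcal A\ge k$. Then
\[\lambda_k\le h_k\le k^2\sqrt{2C_k\lambda_k}.\]
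\end{coro}

\pre
Only the upper bound needs a proof. Let $\lambda>\lambda_k$, fix a block of Theorem \ref{theo_main}, and write $d=d_\beta$. The $d\times d$ matrix $Y=d^{-1}(e_{il}\otimes\rho_\beta^{1/2})_{i,l}$ is nonnegative, with $\|Y\|_2=1$ and $\E(Y)\le C_k\lambda$. For $s>0$, the spectral projection of $Y^2$ on $(s,\infty)$ is $Y_s=d^{-1}(e_{il}\otimes\pi_s)_{i,l}$, where $\pi_s$ is that of $\rho_\beta$.

Let $(\varphi_a)$ be an orthonormal eigenbasis of $Y$, with eigenvalues $y_a$. The matrix $T_{ab}=\sum_i|\langle\varphi_a,(\id\otimes V_i)\varphi_b\rangle|^2$ is doubly stochastic, and $\E(f(Y))=\frac12\sum_{a,b}T_{ab}(f(y_a)-f(y_b))^2$ for real functions $f$. By the Cauchy--Schwarz inequality,
\[\int_0^\infty\E(Y_s)\,ds=\frac12\sum_{a,b}T_{ab}\,|y_a^2-y_b^2|\le\sqrt{2\,\E(Y)} .\]
As $\int_0^\infty\tr\pi_s\,ds=1$, some nonzero $\pi_s$ satisfies $\sum_{i,l}\E(e_{il}\otimes\pi_s)\le d^2\sqrt{2C_k\lambda}\,\tr\pi_s$. Choose such a projection $\pi^{(\beta)}$ in each block, apply \eqref{eq_tracebound} to $\mathcal A=\bigoplus_\beta M_{d_\beta}(\cc)\otimes\pi^{(\beta)}$, and let $\lambda$ decrease to $\lambda_k$.
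\fin

Miclo \cite{Mi2} used the results of \cite{LOT} to show that ergodic, reversible, hyperbounded Markov operators have a spectral gap, which answered a question of Simon and H{\o}egh-Krohn. An approach through ultrapowers is in \cite{Gl}. Miclo's argument now applies to channels.

\begin{coro}
Assume that, for some $1\le p<2$ and all bounded $x$,
\[\|\sigma^{1/4}\Phi^*(x)\sigma^{1/4}\|_2\le M\,\|\sigma^{1/(2p)}x\sigma^{1/(2p)}\|_p .\]
Then $\lambda_{m^2}\ge1/(2C_{m^2})$ for every integer $m$ with $m^{1/p-1/2}\ge2M$. If $\Phi$ has no enclosure other than $\{0\}$ and $\HH$, then $\lambda_2>0$.
\end{coro}

\pre
Put $2r=1/p-1/2$. By density, $\|K\xi\|_2\le M\|\sigma^r\xi\sigma^r\|_p$ on $\I_2(\HH)$. Let $\lambda>\lambda_{m^2}$. By Remark \ref{remark_subspaces}, the block space contains $m$ nonnegative unit vectors with orthogonal supports. One of them, $a$, has a support $P$ with $\tr(\sigma P)\le1/m$. The inequalities of H\"older and Jensen give
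\[\|\sigma^ra\sigma^r\|_p\le\|P\sigma^{2r}P\|_{1/(2r)}\le\tr(\sigma P)^{2r}\le m^{-2r}.\]
Hence $C_{m^2}\lambda\ge\E(a)\ge1/2$, which is the first claim.

So $0$ is not in the essential spectrum of $\id-\frac12(K+K^*)$. If $\lambda_2=0$, there is thus a nonzero self-adjoint $\xi\perp\sigma^{1/2}$ with $\E(\xi)=0$. Both $\xi_+$ and $\xi_-$ are nonzero, and $\E(\xi_+)=0$ by Lemma \ref{lemma_modulus}. The integrand in \eqref{eq_poisson} is continuous, so $V_i\xi_+=\xi_+U_i$ for all $i$. The support of $\xi_+$ is then a nontrivial enclosure.
\fin

\section{Examples}\label{sec_examples}

\begin{example}(Markov chains)
Let $p_{ij}$ be the probability of a jump from $j$ to $i$ in a chain with a positive invariant law $\pi$. The operators $V_{ij}=\sqrt{p_{ij}}\,|e_i\rangle\langle e_j|$ define a channel with invariant state $\sigma=\mathrm{diag}(\pi)$. If $P$ projects onto $\ell^2(S)$, then $Q(P)$ is the classical flow $\sum_{j\in S,\,i\notin S}\pi_jp_{ij}$.

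Take the walk on a cycle of length $n\ge3$ that stays put with probability $1/2$ and moves to each neighbour with probability $1/4$. Then $\lambda_2=\sin^2(\pi/n)$. A general projection $P$, with diagonal entries $f_j$ of mean $p$, has
\[Q(P)=\frac1n\sum_{i,j}p_{ij}\,f_j(1-f_i).\]
Let $S$ contain each $j$ independently with probability $f_j$. The terms with $i\ne j$ add up to the expected flow of $S$. This is at least
\[\frac2n\,\ee\Big[\frac{|S|}n\Big(1-\frac{|S|}n\Big)\Big]=\frac2n\,p(1-p)-\frac2{n^3}\sum_jf_j(1-f_j).\]
The terms with $i=j$ make up for the last sum, so $h\ge1/n$. The exponent $2$ in Theorem \ref{theo_cheeger} is therefore optimal.
\end{example}

\begin{example}(coherent leakage)
On $\cc^2$, let $\Phi$ multiply the off-diagonal entries by $1-\eps$ and then rotate the Bloch sphere by the angle $\eps$ about the $y$ axis. This channel is unital. It acts on Bloch vectors by $\id+\eps B+O(\eps^2)$,where $B$ has the eigenvalues $-1$ and $(-1\pm i\sqrt3)/2$. So $\tau_{\rm mix}=O(1/\eps)$, whereas $P=|e_1\rangle\langle e_1|$ shows that $\kappa\le\sin^2(\eps/2)$. The square root in the lower bound of Theorem \ref{theo_mixing}, which is absent for Markov chains, thus cannot be removed.
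\end{example}

\begin{example}\label{example_subsystem}(a weakly noisy subsystem)
On $\cc^d\otimes\K$, let $\sigma=\tau_0\otimes\rho_0$ be faithful, and
\[\Phi(\rho)=(1-\eps)\,\tr_{\K}(\rho)\otimes\rho_0+\eps\,\tr(\rho)\,\sigma .\]
This channel is irreducible for $0<\eps<1$. If $\Pi$ is the projection onto $\W=M_d(\cc)\otimes\rho_0^{1/2}$, then $\lambda_{d^2}\le\E[\W]\le\eps$ and $\E(\xi)\ge\|\xi-\Pi\xi\|_2^2$.

Suppose that $d+1$ nonnegative unit vectors with orthogonal supports all had $\E\le\delta$. Their images under $\Pi$ would give $d+1$ nonnegative, almost orthonormal $d\times d$ matrices. By compactness this is impossible once $\delta$ is below a threshold that depends only on $d$. So $d^2$ arbitrarily slow modes may yield only $d$ slow vectors with orthogonal supports, and the matrix blocks in Theorem \ref{theo_main} cannot be avoided.
\end{example}

\end{document}
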